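# Correlated Gaussian Sources over the Gaussian Multiple Access Channel at High Resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transmission of $m$ positively correlated Gaussian sources, each seen by its own encoder, over a Gaussian multiple access channel. For $m=2$ this is the problem of Lapidoth and Tinguely, whose bounds agree at low SNR but agree at high SNR only in the limit. We derive an outer bound that holds whenever the distortions are below a threshold depending only on the source covariance and the largest ratio of powers. It differs from the hybrid analog/digital inner bound only in that a matrix equality is relaxed to an inequality. For two sources, the bounds coincide throughout this range, for unequal powers and unequal distortions. This determines the distortion region exactly at high resolution. The bounds also coincide for the symmetric problem with any number of sources.

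*Keywords:* correlated sources, distortion region, hybrid coding, multiple access channel

## I. Introduction

The study of correlated sources over a multiple access channel began with Cover, El Gamal and Salehi [1]. Separation is suboptimal here, because correlated sources allow correlated channel inputs, and the general problem is open.

The quadratic Gaussian case with two sources was posed by Lapidoth and Tinguely [2]. They obtained an outer bound from maximal correlation and proved that uncoded transmission is optimal below an SNR threshold. They also proposed superimposing uncoded transmission on vector quantization, and found the leading high-SNR behavior of the optimal distortions. Their scheme is an instance of hybrid coding [3]. The problem with more sources was studied in [4], and further necessary conditions appear in [5]–[7]. We know of no published result showing that a coded scheme is exactly optimal for these correlated sources at a finite SNR.

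Several neighboring problems have been solved. They include two-encoder Gaussian source coding [8], broadcasting a bivariate Gaussian source [9], and certain sensor networks in which uncoded transmission is optimal [10]. The additional difficulty here is a conflict between two goals. The inputs add most coherently when they are linear in the sources, but the receiver can resolve all the sources only if the inputs are nonlinear.

Kang, Liu and Chong [11] met a similar conflict between input correlation and rate in the Gaussian multiple access diamond channel. Following Ozarow [12], they bounded the correlation through an auxiliary noisy observation, with the noise tuned so that the optimal inputs become conditionally independent.

We apply this idea to the present problem. The dependence now originates in the sources, so we add the noise there. Source-side auxiliaries of this kind occur in [6]–[8], and were combined with linear estimation bounds in [13]. Our additional step is to use the auxiliary variable to split each input into three parts: a linear part, a remainder that carries all further correlation, and a private part. This gives a single-letter outer bound.

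For the inner bound we use the known scheme of [2], [3] with coded time sharing. We then show that the two bounds meet at high resolution for two sources, and for the symmetric problem with more sources.

Section II gives the model. Sections III and IV state the outer and inner bounds, and Section V compares them. Section VI contains the proofs, and Section VII concludes.

## II. System Model

Let $m\ge2$, and let $S_i=(S_{1i},\dots,S_{mi})^T$, $i=1,\dots,n$, be i.i.d. $\mathcal N(0,K)$. The matrix $K$ is positive definite, with unit diagonal and positive off-diagonal entries. For $m=2$ this covers, after normalization, every nondegenerate correlated Gaussian pair.

Encoder $j$ maps $S_j^n$ to $X_j^n\in\mathbb R^n$. The receiver observes
$$Y_i=\sum_j X_{ji}+Z_i,$$
where the $Z_i$ are i.i.d. $\mathcal N(0,1)$ and independent of the sources. It forms estimates $\hat S_j^n$ from $Y^n$.

A point $x=(P,D)\in(0,\infty)^{2m}$ is *achievable* if some sequence of codes satisfies, for every $j$,
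$$\tfrac1n E\|X_j^n\|^2\le P_j,\qquad \limsup_n\tfrac1nE\|S_j^n-\hat S_j^n\|^2\le D_j .$$
The achievable set is closed, since a small excess of power can be removed by leaving a small fraction of the block unsent.

Logarithms are natural, and $\sum_{j\ne k}$ runs over ordered pairs. For $a,b\in\mathbb R^m$ and $w\in(0,\infty)^m$, define
$$\sigma^2(P,a)=1+\sum_jP_j+\sum_{j\ne k}K_{jk}a_ja_k,\qquad s(P)=\sigma^2(P,\sqrt P),$$
$$\Psi(a,b,w)=K^{-1}+\operatorname{diag}(b_j^2/w_j)+(a-b)(a-b)^T,$$
$$f_0(x)=\log\frac{\det K}{s(P)\prod_jD_j},\qquad \chi_j=\sum_{k:k\ne j}K_{jk}\sqrt{\frac{P_k}{P_j}},\qquad \beta(x)=\frac{\sum_j\chi_jP_jD_j}{s(P)} .$$

A *configuration* for $x$ is a triple $(a,b,\Sigma)$ such that $w_j:=P_j-a_j^2>0$, $\Sigma\succ0$, $\Sigma_{jj}\le D_j$, and
$$\Sigma^{-1}\succeq\Psi(a,b,w).\tag{1}$$
It is *exact* if (1) holds with equality. Its *deficit* is
$$\delta=\log\frac{\det K}{\sigma^2(P,a)\det\Sigma}.$$

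Let $f_{\rm out}(x)$ be the infimum of $\delta$ over all configurations for $x$, and $f_{\rm in}(x)$ the infimum over exact ones. Write $\check f$ for the lower convex envelope of $f$ on $(0,\infty)^{2m}$. Mixtures of $2m+1$ points suffice to compute it.

Since $s$ is concave, $f_0$ is convex. Hadamard's inequality gives $f_0\le f_{\rm out}\le f_{\rm in}$, and hence
$$f_0\le\check f_{\rm out}\le\check f_{\rm in}.$$

For $\kappa\ge1$ and $\epsilon>0$, the high-resolution range is
$$\mathcal H(\kappa,\epsilon)=\{x:\ D_j\le\epsilon\ \text{ and }\ P_j\le\kappa P_k\ \text{ for all }j,k\}.$$
Each theorem below holds for every $K$ and $\kappa$ and all $\epsilon\le\epsilon_0$, where $\epsilon_0>0$ depends only on $K$ and $\kappa$.

## III. An Outer Bound

**Theorem 1.** *If $x\in\mathcal H(\kappa,\epsilon)$ is achievable, then $\check f_{\rm out}(x)\le0$.*

The proof is in Section VI-B.

*Remark.* By maximal correlation, the average output variance is at most $s(P)$. Comparing the resulting upper bound on $I(S^n;Y^n)$ with the Shannon lower bound gives the necessary condition
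$$f_0(x)\le0.\tag{2}$$
For $m=2$ and small distortions, (2) is the outer bound of [2, Theorem IV.1]. It grants the encoders the coherent gain of linear inputs together with the resolution of nonlinear ones.

Theorem 1 couples the two through (1). A small $D_j$ requires private power $w_j$, and that power earns no coherent gain. Theorem 3 shows that the improvement over (2) is strict.

## IV. An Inner Bound

**Theorem 2.** *If $x\in\mathcal H(\kappa,\epsilon)$ and $\check f_{\rm in}(x)\le0$, then $x$ is achievable.*

The proof is in Section VI-C. In outline, an exact configuration defines test channels and inputs
$$U_j=b_jS_j+W_j,\qquad X_j=U_j+(a_j-b_j)S_j,\tag{3}$$
with independent $W_j\sim\mathcal N(0,w_j)$. Encoder $j$ quantizes its source to a codeword $U_j^n$ and sends it together with an uncoded component. The receiver decodes all the codewords jointly and then estimates the sources linearly, with error covariance $\Psi^{-1}=\Sigma$.

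The deficit is twice the excess of the quantization rate over the rate that the channel supports. At high resolution, this is the only active decoding constraint.

## V. The Distortion Region

If $f_0(x)>0$, then $x$ is not achievable and both envelopes are positive. It remains to treat $f_0(x)\le0$.

**Theorem 3.** *Let $x\in\mathcal H(\kappa,\epsilon)$ and $f_0(x)\le0$.*

1. *If $m=2$, then $\check f_{\rm out}(x)=\check f_{\rm in}(x)$.*
2. *The same holds if $m\ge3$, all off-diagonal entries of $K$ are equal, all $P_j$ are equal and all $D_j$ are equal.*
3. *In every case, both envelopes equal $f_0(x)+(1+O(\sqrt\epsilon))\beta(x)$.*

**Corollary 1.** *For two sources, a point $(P_1,P_2,D_1,D_2)\in\mathcal H(\kappa,\epsilon)$ is achievable if and only if $\check f_{\rm in}(P_1,P_2,D_1,D_2)\le0$. The same criterion holds in $\mathcal H(\kappa,\epsilon)$ for the symmetric problem with any number of sources.*

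The corollary has no error term: hybrid coding with Gaussian test channels and coded time sharing is optimal at finite SNR.

As an example, take $m=2$ and $K_{12}=\rho$. By part 3, the boundary of the region satisfies
$$D_1D_2\Big[1+P_1+P_2+\rho\sqrt{P_1P_2}\,\big(2-(1+O(\sqrt\epsilon))(D_1+D_2)\big)\Big]=1-\rho^2 .$$
The bound (2) lacks the term in $D_1+D_2$. Thus no point of its boundary is achievable in this range.

Parts 1 and 2 hold for different reasons. With two sources, slack in (1) can be traded for time sharing between two splits of the total power. In the symmetric problem with three or more sources, slack never helps.

## VI. Proofs

### A. Preliminaries

Fix $x^*\in\mathcal H(\kappa,\epsilon)$ with $f_0(x^*)\le0$. By (2) and $f_0\le\check f_{\rm in}$, this is the only case needed for any of the theorems. All constants, including those in $O(\cdot)$, depend only on $K$ and $\kappa$, and $\epsilon$ is taken small in terms of them.

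Let $B$ be the box of points whose coordinates lie between $3/4$ and $5/4$ times those of $x^*$. On $B$, the quantities $P_j/s$ and $\chi_j$ lie between positive constants. Moreover, $f_0(x^*)\le0$ gives
$$P_j\prod_kD_k\ge c,\qquad\text{and so}\qquad P_jD_j\ge c/\epsilon.\tag{4}$$
The arithmetic–geometric mean inequality gives
$$s(P)-\sigma^2(P,a)=\sum_{j\ne k}K_{jk}\big(\sqrt{P_jP_k}-a_ja_k\big)\ge\sum_j\chi_j(P_j-a_j^2).\tag{5}$$

**Lemma 1.** *There is $\eta=C_0\epsilon$ such that every $x\in B$ has an exact configuration with*
$$\delta\le f_0(x)+(1+O(\epsilon))\beta(x)\le f_0(x)+\eta.\tag{6}$$
*Call a configuration good if $x\in B$ and $\delta\le f_0(x)+\eta$. After possibly replacing $(a,b)$ by $(-a,-b)$, a good configuration satisfies*
$$(1-C\sqrt\epsilon)\operatorname{diag}(1/D_j)\preceq\Sigma^{-1}\preceq(1+C\sqrt\epsilon)\operatorname{diag}(1/D_j),\tag{7}$$
$$a_j>0,\qquad |a_j-b_j|\le C\sqrt\epsilon\,a_j,\qquad(1-C\sqrt\epsilon)P_jD_j\le w_j\le C\epsilon P_j.\tag{8}$$
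*In particular, the good configurations, together with their points $x$, form a compact set.*

*Proof.* Let $d=\max_jD_j$. Choose $\gamma_j>0$ so that $\Pi=K^{-1}+\operatorname{diag}(\gamma_j)$ has diagonal entries $(1+C'd^2)/D_j$. When $\Pi$ is scaled to have unit diagonal, its other entries are $O(d)$. Hence $(\Pi^{-1})_{jj}=(1+O(d^2))/\Pi_{jj}\le D_j$ for a suitable $C'$.

Take $\Sigma=\Pi^{-1}$ and $a_j=b_j=\sqrt{P_j\gamma_j/(1+\gamma_j)}$. This configuration is exact, and $w_j=(1+O(\epsilon))P_jD_j$. For any configuration,
$$\delta-f_0=\log\frac{s}{\sigma^2}+\log\frac{\prod_jD_j}{\det\Sigma}.\tag{9}$$
Here the first term is $(1+O(\epsilon))\beta$, by expanding the equality in (5). The second is $O(d^2)$, by Hadamard's inequality for $\Pi$. Since $\beta$ is of order $d$, (6) follows.

For a good configuration, both terms in (9) lie in $[0,\eta]$. The matrix $(\Sigma_{jk}/\sqrt{D_jD_k})$ then has trace at most $m$ and determinant at least $e^{-\eta}$. Its eigenvalues are therefore $1+O(\sqrt\epsilon)$, which is (7).

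By (5), the $a_j$ have a common sign and $w_j=O(\epsilon P_j)$. The diagonal of (1) gives
$$(a_j-b_j)^2+b_j^2/w_j\le(1+C\sqrt\epsilon)/D_j.$$
Together with (4), this yields the rest of (8). ∎

**Lemma 2.** *Let $f$ be $f_{\rm in}$ or $f_{\rm out}$. There is an affine function $\ell$, strictly decreasing in every coordinate, such that*
$$\ell(x^*)=\check f(x^*),\qquad \ell\le f\ \text{ everywhere},\qquad\ell\le f_0\ \text{ outside }B.$$
*Moreover, $\check f(x^*)$ is the mean deficit of a finite mixture of good configurations whose points have mean $x^*$. These are exact if $f=f_{\rm in}$.*

*Proof.* Along a line, put $h_j=\dot P_j/P_j$, $h_j'=\dot D_j/D_j$ and $\pi_j=(1+\chi_j)P_j/s$. Then $\sum_j\pi_j=1-1/s$, and on $B$
$$\ddot f_0=\sum_jh_j'^2+\Big(\sum_j\pi_jh_j\Big)^2+\frac1{4s}\sum_{j\ne k}K_{jk}\sqrt{P_jP_k}\,(h_j-h_k)^2\ge c\,(|h|^2+|h'|^2).\tag{10}$$

Let $\varphi$ be the convex envelope of the restriction of $f$ to $B$, so that $f_0\le\varphi\le f_0+\eta$. Let $\ell$ support $\varphi$ at $x^*$. The convex function $f_0-\ell$ is at most $0$ at $x^*$ and at least $-\eta$ on $B$.

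Suppose that $f_0-\ell$ is negative at a point outside $B$. Then it is at most $0$ at the point $x'$ where the segment from $x^*$ to that point leaves $B$. By (10), at $(x^*+x')/2$ it is at most $-c'$, for a constant $c'>0$. This is impossible when $\eta<c'$.

Thus $\ell\le f_0\le f$ outside $B$. It follows that $\ell\le f$ everywhere and $\check f(x^*)=\varphi(x^*)$. The slopes of $\ell$ are negative, because $f_0\to-\infty$ as any coordinate grows. The last claim follows from the compactness in Lemma 1. ∎

### B. Proof of Theorem 1

The proof has three steps, Lemmas 3 to 5.

Take any code. We may assume that the inputs have zero mean and that $\hat S_i=E[S_i|Y^n]$. Let $A_j=E[X_j^n(S_j^n)^T]$. Applying one orthogonal map to all source blocks and another to all channel blocks preserves the total powers and distortions. By the singular value decomposition, we may therefore assume that
$$A_1+\dots+A_m\ \text{ is diagonal with nonnegative entries.}\tag{11}$$

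Let $\nu$ be a small constant with $0<\nu<\lambda_{\min}(K)$, and put $M=\nu^{-1}I-K^{-1}\succ0$. Define the auxiliary variables
$$T_i=S_i+\xi_i,$$
where the $\xi_i$ are i.i.d. $\mathcal N(0,M^{-1})$ and independent of $(S^n,Z^n)$. This choice gives $\operatorname{Cov}(S_i|T_i)=\nu I$. Hence the $m$ source blocks, and with them the $m$ inputs, are conditionally independent given $T^n$.

Fix a letter $i$, and suppress it where possible. Let
$$\Sigma=\operatorname{Cov}(S_i-\hat S_i),\qquad P_j=EX_{ji}^2,\qquad D_j=\Sigma_{jj},\qquad x_i=(P,D).$$
Put $a_j=E[X_{ji}S_{ji}]$ and $V_j=X_{ji}-a_jS_{ji}$, and write
$$X_{ji}=a_jS_{ji}+L_j+W_j,\qquad L_j=E[V_j|T^n].$$
Let $p_j=EL_j^2$ and $w_j=EW_j^2$.

**Lemma 3.** *For a suitable $\nu$, depending only on $K$ and $\kappa$, the following hold.*

*(a) The variables $W_1,\dots,W_m,Z_i$ are uncorrelated with one another and with $S_i$. The vector $\xi_i$ is uncorrelated with all $L_j$ and $W_j$. Also $P_j=a_j^2+p_j+w_j$.*

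*(b) We have $EY_i^2\le s(P)$. If $x_i\in B$, then*
$$EY_i^2\le\sigma^2(P,a)+(1-\nu)\sum_j\chi_jp_j.\tag{12}$$

*Proof.* (a) Since $E[S_{ki}|S_j^n]=K_{jk}S_{ji}$, the variable $V_j$ is uncorrelated with $S_i$, and hence with $T_i$. So $L_j$ is uncorrelated with $T_i$. It is also uncorrelated with $S_i$, because $E[S_i|T^n]$ is linear in $T_i$. Consequently $L_j$ and $W_j$ are uncorrelated with both $S_i$ and $\xi_i$.

Given $T^n$, the $W_j$ are independent with zero mean. They are therefore uncorrelated with one another and with the $L_k$. Finally, $Z_i$ is independent of $(S^n,T^n)$.

(b) We use Mehler's formula [14]. Let $G,G'$ be jointly Gaussian standard vectors with $E[G'G^T]=tI$. Let $u,v$ be square-integrable functions, with Hermite components $u^{(q)},v^{(q)}$ of degree $q$. Then
$$E[u(G)v(G')]=\sum_qt^q\langle u^{(q)},v^{(q)}\rangle.$$
This gives $E[X_{ji}X_{ki}]\le K_{jk}\sqrt{P_jP_k}$, which is the first claim. It also gives
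$$EY_i^2=\sigma^2(P,a)+\sum_{q\ge1}c_q,\qquad c_q=\sum_{j\ne k}K_{jk}^q\langle V_j^{(q)},V_k^{(q)}\rangle .$$
Two conditionally independent copies of $S_j^n$ given $T^n$ have correlation $1-\nu$. Hence
$$p_j=\sum_{q\ge1}(1-\nu)^q\|V_j^{(q)}\|^2.$$

Put $n_q=\sum_j\chi_j\|V_j^{(q)}\|^2$ and $\bar\rho=\max_{j\ne k}K_{jk}<1$. For $q\ge2$, the arithmetic–geometric mean inequality gives $c_q\le\bar\rho^{\,q-1}n_q\le\bar\rho^{\,q/2}n_q$.

For $q=1$, let $y_j$ be row $i$ of $A_j/\sqrt{P_j}$ with its diagonal entry deleted. Then
$$n_1=\sum_{j\ne k}K_{jk}\sqrt{P_jP_k}\,|y_j|^2,\qquad n_1-c_1=\tfrac12\sum_{j\ne k}K_{jk}\sqrt{P_jP_k}\,|y_j-y_k|^2 .$$
By (11), $\sum_j\sqrt{P_j}\,y_j=0$, so $|y_j|\le\max_k|y_j-y_k|$. The powers are comparable on $B$, and therefore $n_1-c_1\ge c\,n_1$.

We can thus choose $\nu$ so that $c_q\le(1-\nu)^{2q}n_q$ for all $q\ge1$. Summing over $q$ gives (12). ∎

Let $\mathcal A=(Y_i,\hat S_i,L_1,\dots,L_m)$, which is a function of $(Y^n,T^n)$. A subscript $-k$ means that component $k$ is omitted. Define:

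- $\Gamma\preceq\Sigma$, the error covariance of the best *linear* estimate of $S_i$ from $\mathcal A$;
- $v_k$, the error variance of the best linear estimate of $S_{ki}$ from $(\mathcal A,S_{-k,i},W_{-k})$.

Note that $W_{-k}$ is a function of $(S_{-k}^n,T^n)$. Since $I(S^n;Y^n,T^n)<\infty$, we have $\Gamma\succ0$ and $v_k>0$. Define the nonnegative quantities
$$\Delta_0=\log\frac{\det(\Gamma^{-1}+M)}{\det(\Sigma^{-1}+M)},\qquad\Delta_k=\log\frac{1/v_k+M_{kk}}{(\Gamma^{-1})_{kk}+M_{kk}},\qquad\Delta=\Delta_0+\frac1m\sum_{k=1}^m\Delta_k,$$
and let
$$\delta_i=\log\frac{\det K}{EY_i^2\,\det\Sigma}+\Delta .$$

**Lemma 4.** $\sum_i\delta_i\le0$.

*Proof.* We omit the factors $2\pi e$, which cancel. From $2I(S^n;Y^n)\le\sum_i\log EY_i^2$, we obtain
$$2h(S^n|Y^n)\ge\sum_i\log\frac{\det K}{EY_i^2}.\tag{13}$$
For each $k$,
$$h(S^n|Y^n)=I(S^n;T^n|Y^n)+h(S_{-k}^n|Y^n,T^n)+h(S_k^n|S_{-k}^n,Y^n,T^n).$$

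We bound each term letter by letter, using the Gaussian maximum entropy bound. By Lemma 3(a), $\xi_i$ is uncorrelated with $(\mathcal A,S_i,W)$. Adjoining $T_i$ to a linear estimator therefore adds $M$ to the inverse error covariance of $S_i$. When $S_{-k,i}$ is known, it adds $M_{kk}$ to the inverse error variance of $S_{ki}$. Thus
$$2I(S^n;T^n|Y^n)\le\sum_i\log\big[\det\Sigma\,\det(\Sigma^{-1}+M)\big],$$
$$2h(S_{-k}^n|Y^n,T^n)\le\sum_i\log\frac{(\Gamma^{-1})_{kk}+M_{kk}}{\det(\Gamma^{-1}+M)},$$
$$2h(S_k^n|S_{-k}^n,Y^n,T^n)\le-\sum_i\log(1/v_k+M_{kk}).$$
Adding these gives $2h(S^n|Y^n)\le\sum_i(\log\det\Sigma-\Delta_0-\Delta_k)$. Average over $k$ and compare with (13). ∎

The next lemma shows that a letter violates (1) by a relative amount $O(\Delta)$ at most. Repairing the violation costs only $O(\epsilon\Delta)$, which is less than the penalty $\Delta$ already contained in $\delta_i$.

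**Lemma 5.** *If $x_i\in B$, then $\delta_i\ge f_{\rm out}(x_i)$.*

*Proof.* By (6), we may assume that $\delta_i\le f_0(x_i)+\eta$. Then each of the nonnegative terms
$$\log\frac{s}{EY_i^2},\qquad\log\frac{\prod_jD_j}{\det\Sigma},\qquad\Delta$$
is at most $\eta$. As in Lemma 1, (7) holds. In particular, $M\preceq\Sigma^{-1}$ and $2K^{-1}\preceq\Sigma^{-1}$.

By (5) and (12), $s-EY_i^2\ge\sum_j\chi_j(w_j+\nu p_j)$. Hence
$$w_j=O(\epsilon P_j),\qquad p_j=O(\epsilon P_j).\tag{14}$$
Using (12) again, $s-\sigma^2(P,a)=O(\epsilon s)$. So the $a_j$ have a common sign, which is positive by (11).

*Choice of $b$.* We have $\Gamma^{-1}+M\succeq\Sigma^{-1}+M$, and the determinants have ratio $e^{\Delta_0}$. Hence $\Gamma^{-1}+M\preceq e^{\Delta_0}(\Sigma^{-1}+M)$. This and the definition of $\Delta_k$ give
$$\Gamma^{-1}\preceq(1+O(\Delta))\Sigma^{-1},\qquad 1/v_k-(\Gamma^{-1})_{kk}=O(\Delta)/D_k.\tag{15}$$

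Modulo the linear span of $\mathcal A$, write $W=\Phi S_i+W^\perp$, where $W^\perp$ is uncorrelated with $(\mathcal A,S_i)$. Let $H$ be the covariance of $W^\perp$.

Given $(\mathcal A,S_{-k,i})$, the vector $W_{-k}$ is an observation $\Phi_{-k,k}S_{ki}+W^\perp_{-k}$. Since $v_k>0$, the vector $\Phi_{-k,k}$ lies in the range of $H_{-k,-k}$. Writing $\Phi_{-k,k}=H_{-k,-k}z_k$, we have
$$1/v_k=(\Gamma^{-1})_{kk}+z_k^TH_{-k,-k}z_k.$$

Let $N$ be the matrix whose column $k$ is $z_k$ with a zero inserted in position $k$. Then $HN$ and $\Phi$ agree off the diagonal. Define $b$ by $\Phi+\operatorname{diag}(b_j)=HN$, and put $U_j=b_jS_{ji}+W_j$.

Modulo $\mathcal A$, we have $U=HNS_i+W^\perp$. The inverse error covariance of the linear estimate of $S_i$ from $(\mathcal A,U)$ is therefore
$$\Gamma^{-1}+N^THN.\tag{16}$$
By (15), the diagonal entries of $N^THN$ are $O(\Delta)/D_k$. A positive semidefinite $m\times m$ matrix is at most $m$ times its diagonal. By (7) and (15), the matrix (16) is thus at most $(1+O(\Delta))\Sigma^{-1}$.

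Put $e=a-b$. The span of $(\mathcal A,U)$ contains the $U_j$ and
$$Y_i-\sum_jL_j-\sum_jU_j=e^TS_i+Z_i .$$
This last observation alone shows that $e_j^2=O(1/D_j)$, so $|e_j|\le a_j/2$ by (4). Then $b_j\ne0$, and finiteness of (16) forces $w_j>0$.

By Lemma 3(a), these $m+1$ observations together give inverse error covariance $\Psi(a,b,w)$, which cannot exceed (16). Since $2K^{-1}\preceq\Sigma^{-1}$, we conclude that
$$\Psi(a,b,w)-K^{-1}\preceq\tau^2(\Sigma^{-1}-K^{-1})\quad\text{for some }\tau\in[1,1+O(\Delta)].\tag{17}$$

*Repair.* For a constant $C_1$, put
$$w_j'=w_j+C_1\epsilon(p_j+\Delta P_j),\qquad a_j'=\sqrt{P_j-w_j'},\qquad b'=a'-e/\tau.$$
Then $a_j/2<a_j'\le\sqrt{a_j^2+p_j}$. By (14),
$$w_j\Big(\frac{\tau b_j'}{b_j}\Big)^2=w_j\Big(\frac{\tau a_j'-e_j}{a_j-e_j}\Big)^2\le w_j\Big(1+O\big(\Delta+p_j/P_j\big)\Big)\le w_j'$$
for a suitable $C_1$, since the implied constant does not depend on $C_1$. Thus
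$$\Psi(a',b',w')-K^{-1}\preceq\tau^{-2}\big(\Psi(a,b,w)-K^{-1}\big).$$
By (17), $(a',b',\Sigma)$ is a configuration for $x_i$.

Between $a$ and $a'$, the derivative of $\sigma^2(P,\cdot)$ with respect to $a_j^2$ is $(1+O(\epsilon))\chi_j$. Also $a_j'^2-a_j^2=p_j-C_1\epsilon(p_j+\Delta P_j)$. Using (12),
$$\sigma^2(P,a')\ge\sigma^2(P,a)+(1-O(\epsilon))\sum_j\chi_jp_j-O(\epsilon\Delta)s\ \ge\ (1-O(\epsilon\Delta))\,EY_i^2\ \ge\ e^{-\Delta}EY_i^2 .$$
The deficit of this configuration is therefore at most $\delta_i$. ∎

Now let $\ell$ be given by Lemma 2 for $f_{\rm out}$. If $x_i\in B$, Lemma 5 gives $\delta_i\ge\ell(x_i)$. If $x_i\notin B$, Lemma 3(b) and Hadamard's inequality give $\delta_i\ge f_0(x_i)\ge\ell(x_i)$. Letters with a zero power are covered by continuity.

By Lemma 4, $\ell(\frac1n\sum_ix_i)\le0$ for every code. Since $\ell$ is continuous and decreasing, achievability of $x^*$ implies $\check f_{\rm out}(x^*)=\ell(x^*)\le0$. This proves Theorem 1.

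### C. Proof of Theorem 2

Let $Q$ be a finite time-sharing variable that selects the parameters in (3). The mean powers and distortions are achievable if, for every nonempty $J\subseteq\{1,\dots,m\}$,
$$I(U_J;S|U_{J^c},Q)<I(U_J;Y|U_{J^c},Q).\tag{18}$$
For $m=2$ this is the hybrid coding theorem of [3]. We give the argument for general $m$, using the likelihood encoder of [15].

Reveal an i.i.d. sequence $Q^n$ to all terminals. Encoder $j$ has $e^{nR_j}$ independent codewords drawn from the law of $U_j^n$ given $Q^n$, where $R_j$ slightly exceeds $I(U_j;S_j|Q)$. It selects one with probability proportional to the likelihood of $S_j^n$, and transmits according to (3).

Consider the ideal law in which the index is uniform, the selected codeword is the output of the test channel, and the other codewords are drawn independently. By the soft covering lemma [16], the condition $R_j>I(U_j;S_j|Q)$ makes the joint law of $S_j^n$, the index and the codebook within $o(1)$ of this law in total variation. The encoders act independently given the sources and $Q^n$, so these errors add.

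Under the ideal law, consider joint typicality decoding. Up to an arbitrarily small slack in the exponent, it errs in exactly the indices in $J$ with probability at most
$$\exp n\Big[\sum_{j\in J}\big(R_j-h(U_j|Q)\big)+h(U_J|U_{J^c},Y,Q)\Big].$$
As $R_j\downarrow I(U_j;S_j|Q)$, the bracket tends to the left side of (18) minus the right side. Hence decoding succeeds, and the empirical powers and distortions converge in probability.

Replace by zero any input that exceeds its mean power by a small fixed margin, and any reconstruction of squared norm above $2n$. The expected powers and distortions are then as required, up to that margin. Fixing a good realization of the randomness and using closedness completes the argument.

We now verify (18). By Lemma 2, there is a mixture of good exact configurations with mean $x^*$ and mean deficit at most $0$. For each of them, the chain rule gives
$$I(U_J;Y|U_{J^c})-I(U_J;S|U_{J^c})=-\frac\delta2+\frac12\log\frac{\operatorname{Var}(Y|U_{J^c})}{\sigma^2}+I(S;U_{J^c}).\tag{19}$$
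For the full set $J$, this equals $-\delta/2$. Otherwise pick $j\in J$ and $k\notin J$. By (8),
$$\operatorname{Var}(Y|U_{J^c})\ge\lambda_{\min}(K)a_j^2\ge c\sigma^2,\qquad I(S;U_{J^c})\ge\tfrac12\log(1+b_k^2/w_k)\ge\tfrac12\log(c/\epsilon).$$
So (19) exceeds $-\delta/2$. Thus (18) holds, except possibly with equality for the full set.

Lowering the noise variance to $1-t$ makes that inequality strict, preserves the others, and does not increase the distortions. After rescaling, $(P^*/(1-t),D^*)$ is achievable. Letting $t\to0$ proves Theorem 2.

### D. Proof of Theorem 3

Let $\ell$ be given by Lemma 2 for $f_{\rm in}$. For parts 1 and 2, it suffices to show that every configuration, for every $x$, has $\delta\ge\ell(x)$. By Lemmas 1 and 2, only good configurations can violate this.

We use one observation in both parts. Suppose that a configuration has $a_j>0$, and that for some $e$ and $\gamma$,
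$$\Sigma^{-1}=K^{-1}+\operatorname{diag}(\gamma_j)+ee^T,\qquad e_j<a_j,\qquad(a_j-e_j)^2\le\gamma_j(P_j-a_j^2).\tag{20}$$
Raise each $a_j$ until the last inequality is tight, and set $b=a-e$. The result is an exact configuration for the same $x$, with no larger deficit. Hence (20) implies $\delta\ge f_{\rm in}(x)\ge\ell(x)$.

**Part 1.** Take a good configuration. Fix $a$, $\Sigma$ and $\bar w=w_1+w_2$. Let $\mathcal S$ be the set of $(b,w_1,w_2)$ with $w_j>0$, $w_1+w_2=\bar w$ and
$$\Theta:=\Sigma^{-1}-\Psi(a,b,w)\succeq0.$$
Each element is a configuration for the powers $a_j^2+w_j$, and all have the same deficit.

By (4) and (7), throughout $\mathcal S$ we have $|a_j-b_j|\le a_j/2$, and $w_j$ is bounded away from zero. So $\mathcal S$ is compact.

We claim that $\Theta$ is diagonal at any point of $\mathcal S$ where $w_1$ is largest or smallest. Suppose that $\Theta_{12}\ne0$ there. We distinguish two cases.

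1. If $\Theta\succ0$, then $w_1$ can be moved in both directions, a contradiction.
2. Otherwise $\Theta$ has rank one, with a kernel vector $\omega$ satisfying $\omega_1\omega_2\ne0$. The function $b\mapsto\omega^T\Theta\omega$ is a strictly concave quadratic, maximized at
$$b_j=\frac{w_j}{\omega_j}\cdot\frac{\omega^Ta}{1+\bar w}.\tag{21}$$
   - If $b$ is not this point, a small step along the gradient makes $\Theta\succ0$, and case 1 applies.
   - If $b$ is this point, vary $w_1$ while maintaining (21). Then
   $$\Theta\omega=(\Sigma^{-1}-K^{-1})\omega-a\,\frac{\omega^Ta}{1+\bar w}$$
   does not change, so it remains zero. For small variations the trace of $\Theta$ remains positive, so $\Theta\succeq0$. Again $w_1$ can be moved in both directions.

This proves the claim. At both extremes, (20) holds with $e=a-b$ and $\gamma_j=b_j^2/w_j+\Theta_{jj}$, so $\delta\ge\ell$ there. The original $x$ lies on the segment between the two extreme points, and $\ell$ is affine. Hence $\delta\ge\ell(x)$.

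**Part 2.** Averaging $\ell$ over permutations of the sources, we may take
$$\ell(x)=\ell_0-\lambda\sum_jP_j-\mu\sum_jD_j,\qquad\lambda,\mu>0.$$
We have $\ell(x^*)\ge f_0(x^*)$. By continuity, $\ell\le f_0$ at the point where $D_1$ is raised to $\frac54D_1^*$. Hence $\mu D_1^*\ge4\log\frac54>0.89$. By (7), every good configuration has $\Pi:=\Sigma^{-1}\preceq2\mu I$.

Suppose that $\delta-\ell(x)$ takes a negative value. By compactness, it has a global minimizer over all $x$ and all configurations, and every minimizer is good. At a minimizer $D_j=\Sigma_{jj}$, so up to a constant the objective is
$$\operatorname{tr}\psi(\Pi)-\log\sigma^2(P,a)+\lambda\sum_jP_j,\qquad\psi(y)=\log y+\mu/y.$$
The function $\psi$ decreases for $y<\mu$, increases for $y>\mu$, and is convex on $(0,2\mu]$.

Average $(P,a,b,\Pi)$ over permutations. The map $\Psi$ is jointly matrix convex and decreasing in $w$, and the new $w$ is at least the average of the old ones. So (1) is preserved. Also $\operatorname{tr}\psi(\Pi)$ does not increase, and $\sum_{j\ne k}a_ja_k$ does not decrease. There is therefore a symmetric minimizer, with common values $P,D,a,b,w$ and $e=a-b$.

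Use the subscript $+$ for the eigenvalue on the all-ones vector, and $-$ for the eigenvalue on its orthogonal complement. Then $K_+>K_-$, and (1) reads
$$\Pi_+=\frac1{K_+}+\frac{b^2}w+me^2+\theta_+,\qquad\Pi_-=\frac1{K_-}+\frac{b^2}w+\theta_-,\qquad\theta_\pm\ge0 .$$
There are two cases.

1. Suppose $\theta_+\ge\theta_-$. Put $\gamma=b^2/w+\theta_-$ and $e'=\sqrt{e^2+(\theta_+-\theta_-)/m}$. Then $e\le e'<a$, since $me'^2\le\Pi_+<a^2$. So (20) holds with $(e',\gamma)$, which contradicts $\delta<\ell(x)$.
2. Suppose $\theta_->\theta_+$. Then $\Pi_-$ can be moved in both directions, so $\Pi_-=\mu$. Since $\Pi_+$ can always be raised, $\Pi_+\ge\mu$. Subtracting gives
$$me^2>1/K_--1/K_+>0.\tag{22}$$
On the other hand, if a change of $b$ could leave both slacks positive, we could then raise $a$ and lower $\delta$. Hence $b$ is a stationary point of $b^2/w+m(a-b)^2$, that is, $e=a/(1+mw)$. By (8) and (4),
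$$e^2\le\frac{a^2}{w^2}=O\Big(\frac1{PD^2}\Big)=O(\epsilon^{m-2}).$$
For $m\ge3$ and small $\epsilon$, this contradicts (22).

**Part 3.** The upper bound is (6). For a good configuration, (9), (5) and (8) give
$$\delta-f_0\ge\frac1s\sum_j\chi_jw_j\ge(1-C\sqrt\epsilon)\beta.$$
Hence $f_{\rm out}\ge f_0+(1-C\sqrt\epsilon)\beta$ on $B$. The right side is convex on $B$ by (10), because $|\ddot\beta|=O(\epsilon)(|h|^2+|h'|^2)$. By Lemma 2, $\check f_{\rm out}(x^*)$ is attained by a mixture inside $B$, so the same lower bound holds for it. This proves Theorem 3.

## VII. Conclusions

An auxiliary noisy observation that makes the inputs conditionally independent yields a single-letter outer bound for correlated Gaussian sources over the Gaussian multiple access channel. At high resolution, this bound gives the exact distortion region for two sources. It also gives the exact optimal distortion of the symmetric problem for any number of sources.

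The results have two limits. The threshold $\epsilon_0$ is small and we have not computed it, so moderate distortions are not covered. For three or more sources without symmetry, we have shown only that the bounds agree to the accuracy of Theorem 3, part 3.

## References

[1] T. M. Cover, A. El Gamal and M. Salehi, "Multiple access channels with arbitrarily correlated sources," *IEEE Trans. Inf. Theory*, 1980.

[2] A. Lapidoth and S. Tinguely, "Sending a bivariate Gaussian over a Gaussian MAC," *IEEE Trans. Inf. Theory*, 56(6):2714–2752, 2010.

[3] P. Minero, S. H. Lim and Y.-H. Kim, "Hybrid coding: An interface for joint source–channel coding and network communication," arXiv:1306.0530.

[4] P. A. Floor et al., "On joint source-channel coding for a multivariate Gaussian on a Gaussian MAC," *IEEE Trans. Commun.*, 2015.

[5] W. Kang and S. Ulukus, "A new data processing inequality and its applications in distributed source and channel coding," arXiv:cs/0611017.

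[6] A. Lapidoth and M. Wigger, "A necessary condition for the transmissibility of correlated sources over a MAC," *Proc. IEEE ISIT*, 2016.

[7] B. Güler, D. Gündüz and A. Yener, "Lossy coding of correlated sources over a multiple access channel: Necessary conditions and separation results," arXiv:1612.05225.

[8] A. B. Wagner, S. Tavildar and P. Viswanath, "Rate region of the quadratic Gaussian two-encoder source-coding problem," *IEEE Trans. Inf. Theory*, 2008.

[9] C. Tian, S. Diggavi and S. Shamai, "The achievable distortion region of sending a bivariate Gaussian source on the Gaussian broadcast channel," *IEEE Trans. Inf. Theory*, 57(10):6419–6427, 2011.

[10] C. Tian, J. Chen, S. Diggavi and S. Shamai, "Matched multiuser Gaussian source-channel communications via uncoded schemes," arXiv:1502.05428.

[11] W. Kang, N. Liu and W. Chong, "The Gaussian multiple access diamond channel," arXiv:1104.3300.

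[12] L. Ozarow, "On a source-coding problem with two channels and three receivers," *Bell Syst. Tech. J.*, 59:1909–1921, 1980.

[13] J. Wang, J. Chen and X. Wu, "On the sum rate of Gaussian multiterminal source coding: New proofs and results," *IEEE Trans. Inf. Theory*, 2010.

[14] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

[15] E. C. Song, P. Cuff and H. V. Poor, "The likelihood encoder for lossy compression," *IEEE Trans. Inf. Theory*, 2016.

[16] P. Cuff, "Distributed channel synthesis," *IEEE Trans. Inf. Theory*, 2013.
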